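\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\tg}{\tilde{G}}
\newcommand{\tbg}{\tilde{\mathbf{G}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tth}{\tilde{\Theta}}
\newcommand{\mf}{\mathcal{F}}
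\newcommand{\mr}{\mathcal{R}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ofq}{\overline{\mathbb{F}}_q}

\title{Stable basic sets for $\SL_n(q)$ and $\SU_n(q)$\\
via Schur polynomials modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, based on reducing Schur polynomials modulo $\ell$, of
Denoncin's theorem that the finite special linear and unitary groups have an
automorphism-stable unitriangular basic set in every non defining
characteristic $\ell$.
\end{abstract}

\tableofcontents

\section{Introduction}

A unitriangular basic set of a finite group (Definition \ref{def:unitri})
labels its irreducible Brauer characters by ordinary characters. When the
set is stable under automorphisms, their action on Brauer characters can be
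read from their action on ordinary ones. For groups of Lie type this is one
of the few available ways to determine that action, which is needed in the
study of the counting conjectures (see \cite{CS}, \cite{FeS}).

In non defining characteristic $\ell$, unitriangular basic sets were found by
Dipper \cite{Dip} for $\GL_n(q)$ and by Geck \cite{Ge91} for $\GU_n(q)$.
Passing to $\SL_n(q)$ or $\SU_n(q)$ is difficult when $\ell$ divides the
order of the centre of that group, a case excluded in
\cite[Theorem C]{Ge93}: a Brauer character may then split into more
constituents than the ordinary character that labels it. Kleshchev and Tiep
\cite{KT} solved this problem for $\SL_n(q)$ by computing the number of
constituents and choosing other ordinary characters. Denoncin \cite{Den}
extended their strategy to $\SU_n(q)$ and found a choice compatible with
automorphisms. We give a new proof of his result:

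\begin{mainthm}[Denoncin]\label{thm:A}
Let $n\geq 2$, let $q$ be a power of a prime $p$, and let $G$ be $\SL_n(q)$
or $\SU_n(q)$. For every prime $\ell\neq p$, the group $G$ has an
$\Aut(G)$-stable unitriangular basic set in characteristic $\ell$.
\end{mainthm}

The proof in \cite{Den}, the only one we know of, has two main steps. The
first shows that the new characters preserve unitriangularity. It uses
generalised Gelfand-Graev characters, $j$-induction and the Springer
correspondence. The second determines how Brauer characters split. Following
\cite{KT}, it computes the determinants of the centralisers of all
$\ell'$-elements and then counts the $\ell'$-classes of an intermediate
group.

We keep Denoncin's basic set, and replace each of these steps by a look at
the leading term of a symmetric polynomial. The first step becomes the fact
that the $e$-th power of a Schur polynomial $S_\alpha$ has leading term
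$S_{e\alpha}$. The second becomes the following observation, which is the new
point of this paper (Proposition \ref{prop:key}). If a Brauer character is
induced from the subgroup of $\ell$-power index $e$ above $G$, then its
polynomial is an $e$-th power modulo $\ell$. Its label is the exponent of the
leading monomial, and so it is divisible by $e$. No conjugacy classes are
counted. Like \cite{Den}, we start from the theorem of Dipper and Geck for the
general linear and unitary groups. We use only its statement, and no other
result on Brauer characters of groups of Lie type.

Section \ref{sec:general} contains a lemma on arbitrary finite groups.
Section \ref{sec:background} describes the ordinary characters of
$\GL_n(q)$ and $\GU_n(q)$ by symmetric polynomials, and Theorem \ref{thm:A}
is proved in Section \ref{sec:proof}.

\section{Descending a basic set to a normal subgroup}
\label{sec:general}

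\subsection{The decomposition map and unitriangularity}

Let $H$ be a finite group and $\ell$ a prime. We write $\Irr(H)$ and
$\IBr(H)$ for the sets of irreducible ordinary and $\ell$-Brauer characters
of $H$. The decomposition map $d^1:\ZZ\Irr(H)\to\ZZ\IBr(H)$ is restriction to
the $\ell'$-elements. By a theorem of Brauer it is surjective
\cite[\S 16.1, Theorem 33]{Se}.

\begin{definition}\label{def:unitri}
A subset $\mb\subseteq\Irr(H)$ is a \emph{unitriangular basic set} if there
are a bijection $\Theta:\IBr(H)\to\mb$ and a partial order on $\IBr(H)$ such
that
\[
d^1(\Theta(\eta))\in\eta+\sum_{\eta'<\eta}\NN\eta'
\qquad\text{for all }\eta\in\IBr(H).
\]
\end{definition}

For an abelian torsion group $C$ we write $C=C_{\ell'}\times C_\ell$ for its
decomposition into $\ell'$-part and $\ell$-part, and we put
$C[e]=\{c\in C\mid c^e=1\}$.

\subsection{Cyclic factor groups}
\label{sec:cyclic}

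Let $G\lhd\tg$ be finite groups with $\tg/G$ cyclic, and let
$A=\Irr(\tg/G)$. For $e$ dividing $|A|$, let $G_e$ be the subgroup of index
$e$ in $\tg$ that contains $G$. A class function induced from $G_e$ vanishes
outside $G_e$, so it is fixed under multiplication by $A[e]$. We use the
following facts from Clifford theory (see \cite[Chapter 8]{Nav}).
\begin{itemize}
\item[(C1)] The restriction to $G$ of $\psi\in\Irr(\tg)\cup\IBr(\tg)$ is the
sum, without multiplicities, of a $\tg$-orbit of irreducible ordinary or
Brauer characters. Let $\kappa(\psi)$ be the length of this orbit. Then $\psi$
is induced from the inertia group $G_{\kappa(\psi)}$, hence from $G_e$ for
every $e$ dividing $\kappa(\psi)$.
\item[(C2)] Two elements of $\IBr(\tg)$ lying over the same orbit differ by a
factor in $A_{\ell'}$.
\item[(C3)] The stabiliser in $A$ of $\chi\in\Irr(\tg)$ has order
$\kappa(\chi)$.
\end{itemize}

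The next lemma is a variant of \cite[Theorem 2.5]{Den}.

\begin{lem}\label{lem:descent}
Let $\tth:\IBr(\tg)\to\Irr(\tg)$ and $a:\IBr(\tg)\to\ZZ$ be maps such that,
for all $\varphi\in\IBr(\tg)$:
\begin{itemize}
\item[\textup{(i)}] $a(\varphi)$ and $\Res_G\tth(\varphi)$ depend only on the
$A_{\ell'}$-orbit of $\varphi$,
\item[\textup{(ii)}]
$d^1(\tth(\varphi))\in\varphi+\sum_{a(\varphi')<a(\varphi)}\NN\varphi'$,
\item[\textup{(iii)}] $\kappa(\tth(\varphi))\geq\kappa(\varphi)$.
\end{itemize}
Then equality holds in \textup{(iii)}, and the irreducible constituents of the
characters $\Res_G\tth(\varphi)$ form a unitriangular basic set for $G$.
\end{lem}

\begin{proof}
For $\eta\in\IBr(G)$ put $a(\eta)=a(\varphi)$, where $\varphi$ lies over
$\eta$. This is well defined by (C2) and (i). Say that $\eta'<\eta$ if
$a(\eta')<a(\eta)$.

Fix $\varphi$, and let $\eta_1,\dots,\eta_k$ and $\chi_1,\dots,\chi_h$ be the
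constituents of $\Res_G\varphi$ and $\Res_G\tth(\varphi)$. Restricting (ii)
gives
\[
d^1(\chi_1)+\dots+d^1(\chi_h)\in
\eta_1+\dots+\eta_k+\sum_{a(\eta')<a(\varphi)}\NN\eta'.
\]
So each $\eta_i$ occurs in exactly one $d^1(\chi_j)$, with multiplicity one.
As the $\chi_j$ are $\tg$-conjugate, every $d^1(\chi_j)$ contains some
$\eta_i$. Since $h\geq k$, we get $h=k$ and, after renumbering,
$d^1(\chi_i)\in\eta_i+\sum_{\eta'<\eta_i}\NN\eta'$. Set
$\Theta(\eta_i)=\chi_i$. By (C2) and (i) this does not depend on the choice
of $\varphi$ over $\eta_i$. The map $\Theta$ is injective because $\eta$ is
the greatest constituent of $d^1(\Theta(\eta))$.
\end{proof}

\section{Background on characters of the finite general linear and unitary
groups}
\label{sec:background}

The results of this section are known. We state them in terms of symmetric
polynomials.

\medskip\noindent\textbf{Notation.}
Let $n$, $q=p^f$ and $\ell$ be as in Theorem \ref{thm:A}, and let
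$\tbg=\GL_n(\ofq)$. Let $F_p$ raise matrix entries to the $p$-th power, and
let $\gamma(g)=w_0\,{}^tg^{-1}w_0$, where $w_0$ is the antidiagonal
permutation matrix. In the linear case put $\epsilon=1$ and $F=F_p^f$; in the
unitary case put $\epsilon=-1$ and $F=\gamma F_p^f$. Let $\tg=\tbg^F$ and
$G=\SL_n(\ofq)^F$. The group $\tg/G$ is cyclic of order $q-\epsilon$, and we
use the notation of \S\ref{sec:cyclic}. The group $\Aut(G)$ is generated by
$F_p$, $\gamma$ and conjugation by elements of $\tg$
\cite[Theorems 30 and 36]{St}.

Let $F$ act on $K=\ofq^{\times}$ by $\xi\mapsto\xi^{\epsilon q}$. We write
$[\xi]$ for the orbit of $\xi$ and $\deg\xi$ for its length. The group $Z=K^F$
is identified with the group of scalar matrices in $\tg$. Self-duality of
$\tbg$ gives an isomorphism $t\mapsto\hat t$ from $\bT^F$ to $\Irr(\bT^F)$ for
each $F$-stable maximal torus $\bT$. It also gives an isomorphism
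$z\mapsto\hat z$ from $Z$ to $A$ that agrees with these on restriction (see
\cite[Chapter 8]{CE}).

\subsection{Characters and Schur polynomials}

Let $\mf$ be the set of maps $\lambda$ from $K$ to the set of partitions that
are constant on $F$-orbits and satisfy $\sum_{\xi\in K}|\lambda(\xi)|=n$. Let
$\mf'$ be the subset of maps supported on $K_{\ell'}$. The \emph{parts} of
$\lambda$ are the parts of all the $\lambda(\xi)$. We write $\mu\leq\lambda$
if, for all $\xi$, the partition $\mu(\xi)$ has the same size as
$\lambda(\xi)$ and is dominated by it.

To each orbit $[\xi]$ attach a family of variables
$X_\xi=(x_{\xi,1},\dots,x_{\xi,n})$, each of degree $\deg\xi$; thus
$X_{F(\xi)}=X_\xi$. Let $\Lambda$ be the group of integer polynomials that are
homogeneous of degree $n$ and symmetric in each family. We write $S_\alpha$
for the Schur polynomial of a partition $\alpha$ and $P_k$ for the $k$-th
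power sum. For $\lambda\in\mf$ put
\[
S_\lambda=\prod_{[\xi]}S_{\lambda(\xi)}(X_\xi),
\qquad
x^\lambda=\prod_{[\xi]}\prod_{i}x_{\xi,i}^{\lambda(\xi)_i}.
\]
The $S_\lambda$ form a $\ZZ$-basis of $\Lambda$. Those with $\lambda\in\mf'$
span the subgroup $\Lambda'$ of polynomials that involve only the $X_\xi$ with
$\xi\in K_{\ell'}$. The transition matrix between Schur polynomials and
monomial symmetric polynomials is unitriangular for dominance
\cite[I, (6.5)]{Mac}. This has two consequences.
\begin{itemize}
\item[(S1)] The monomial $x^\lambda$ has coefficient $1$ in $S_\lambda$, and
coefficient $0$ in $S_\mu$ if $\mu<\lambda$.
\item[(S2)] For a partition $\alpha$ and $e\geq1$, put
$e\alpha=(e\alpha_1,e\alpha_2,\dots)$. Then $S_\alpha^e-S_{e\alpha}$ is an
integer combination of the $S_\beta$ with $\beta$ strictly dominated by
$e\alpha$.
\end{itemize}

Let $\bT$ be an $F$-stable maximal torus of $\tbg$. There is a partition
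$(k_1,\dots,k_r)$ of $n$ such that $\bT^F\cong\prod_jK^{F^{k_j}}$, the element
$t=(\xi_1,\dots,\xi_r)$ having the eigenvalues $F^i(\xi_j)$ for
$0\leq i<k_j$. Put
\[
P_{\bT,t}=(-1)^{n-r}\prod_{j=1}^rP_{k_j/\deg\xi_j}(X_{\xi_j}).
\]
As $(\bT,t)$ runs over the $\tg$-classes of such pairs, we obtain up to sign
each product of power sums of degree $n$ exactly once, and so a basis of
$\QQ\Lambda$. Define a linear map $\mr$ from $\QQ\Lambda$ to the class
functions on $\tg$ by sending this basis to the Deligne-Lusztig characters:
\[
\mr(P_{\bT,t})=R_{\bT}^{\tbg}(\hat t).
\]

\begin{theorem}[Green \cite{Gr}, Lusztig-Srinivasan \cite{LS}]\label{thm:LS}
There is a bijection $\lambda\mapsto\chi_\lambda$ from $\mf$ to $\Irr(\tg)$
such that $\mr(S_\lambda)=\pm\chi_\lambda$.
\end{theorem}

To recognise the usual statement, let $t\in\tg$ be semisimple with each $\xi$
as an eigenvalue of multiplicity $|\lambda(\xi)|$. The $F$-stable maximal tori
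$\bT_w$ of $C_{\tbg}(t)$ are classified by the conjugacy classes of
$W=\prod_{[\xi]}\mathfrak{S}_{|\lambda(\xi)|}$. Frobenius's formula for Schur
polynomials \cite[I, \S 7]{Mac} gives
\[
\mr(S_\lambda)=\pm\frac{1}{|W|}\sum_{w\in W}
\sgn(w)\rho_\lambda(w)R_{\bT_w}^{\tbg}(\hat t),
\]
where $\rho_\lambda\in\Irr(W)$ has label $\lambda$. These are the class
functions of \cite[Theorem 3.2]{LS}. The formulation above is that of the
characteristic map, see \cite[Chapter IV]{Mac} and \cite[\S 4]{TV}. The
trivial character has $\lambda(1)=(1^n)$ and the Steinberg character has
$\lambda(1)=(n)$.

We will also use the character formula \cite[Theorem 4.2]{DL}. If $su$ is the
Jordan decomposition of an element of $\tg$ and $\theta\in\Irr(\bT^F)$, then
\begin{equation}\label{eq:DL}
R_{\bT}^{\tbg}(\theta)(su)=\frac{1}{|C_{\tg}(s)|}
\sum_{\substack{g\in\tg\\ g^{-1}sg\in\bT}}
Q_{g\bT g^{-1}}^{C_{\tbg}(s)}(u)\,\theta(g^{-1}sg),
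\end{equation}
where the Green functions $Q$ do not depend on $\theta$.

\subsection{Action of linear characters and automorphisms}

Let $z\in Z$, $F_p$ and $\gamma$ act on $K$ by $\xi\mapsto z\xi$,
$\xi\mapsto\xi^p$ and $\xi\mapsto\xi^{-1}$. Each of these permutations $\tau$
commutes with $F$. So it acts on $\mf$ by
$\tau\lambda=\lambda\circ\tau^{-1}$, and the substitution
$X_\xi\mapsto X_{\tau(\xi)}$ sends $S_\lambda$ to $S_{\tau\lambda}$. The next
lemma corresponds to \cite[Proposition 3.5]{Den}; here is a direct proof.

\begin{lem}\label{lem:action}
For $\lambda\in\mf$, $z\in Z$ and $\sigma\in\{F_p,\gamma\}$, we have
$\hat z\chi_\lambda=\chi_{z\lambda}$ and
$\chi_\lambda\circ\sigma=\chi_{\sigma\lambda}$.
\end{lem}

\begin{proof}
Let $c=p$ if $\sigma=F_p$, and $c=-1$ if $\sigma=\gamma$. The elements
$\sigma(su)$ and $s^cu$ have the same Jordan normal form. They are therefore
conjugate in $\tg$, as centralisers in $\tbg$ are connected. Since $s$ and
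$s^c$ generate the same group, Equation \ref{eq:DL} gives
\[
R_{\bT}^{\tbg}(\hat t)\circ\sigma=R_{\bT}^{\tbg}(\widehat{t^c}),
\qquad\text{and also}\qquad
\hat zR_{\bT}^{\tbg}(\hat t)=R_{\bT}^{\tbg}(\widehat{zt}).
\]
The substitutions attached to $\sigma$ and $z$ send $P_{\bT,t}$ to
$P_{\bT,t^c}$ and $P_{\bT,zt}$. By linearity,
$\mr(S_\lambda)\circ\sigma=\mr(S_{\sigma\lambda})$ and
$\hat z\mr(S_\lambda)=\mr(S_{z\lambda})$. This proves both equalities up to
sign, and character degrees are positive.
\end{proof}

\subsection{The decomposition map as a substitution}

Let $\xi\in K_{\ell'}$ and $\omega\in K_\ell$. Taking $\ell'$-parts maps
$[\xi\omega]$ onto $[\xi]$, with fibres of size $\deg(\xi\omega)/\deg\xi$. The
substitution
\[
\pi:\ x_{\xi\omega,i}\longmapsto x_{\xi,i}^{\deg(\xi\omega)/\deg\xi}
\]
maps $\Lambda$ to $\Lambda'$. It sends $P_{\bT,t}$ to $P_{\bT,t'}$, where $t'$
is the $\ell'$-part of $t$. The characters $\hat t$ and $\widehat{t'}$ agree
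on the $\ell'$-elements of $\bT^F$. By Equation \ref{eq:DL}, their
Deligne-Lusztig characters agree on the $\ell'$-elements of $\tg$. Hence the
map $D=d^1\circ\mr$ satisfies $D\circ\pi=D$, and
\begin{equation}\label{eq:red}
d^1(\chi_\mu)=\pm D(\pi(S_\mu))\qquad\text{for all }\mu\in\mf.
\end{equation}
Formulas of this kind go back to Fong and Srinivasan \cite{FoS}.

\section{A stable basic set for the special linear and unitary groups}
\label{sec:proof}

We recall the basic set of $\tg$, prove the divisibility property announced
in the introduction, and then modify the basic set so that Lemma
\ref{lem:descent} applies.

\subsection{Brauer characters of the general linear and unitary groups}

\begin{theorem}[Dipper \cite{Dip}, Geck \cite{Ge91}]\label{thm:DG}
There is a bijection $\lambda\mapsto\varphi_\lambda$ from $\mf'$ to
$\IBr(\tg)$ such that
$d^1(\chi_\lambda)\in\varphi_\lambda+\sum_{\mu<\lambda}\NN\varphi_\mu$ for all
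$\lambda\in\mf'$.
\end{theorem}

This is the form in which the theorem is quoted in \cite[\S 4.1]{Den}. It
shows that $D$ restricts to an isomorphism $\Lambda'\to\ZZ\IBr(\tg)$.
Inverting the triangular system, we get
\begin{equation}\label{eq:f}
\varphi_\lambda=D(f_\lambda)\qquad\text{with}\qquad
f_\lambda\in\pm S_\lambda+\sum_{\mu<\lambda}\ZZ S_\mu.
\end{equation}
Moreover $\varphi_\lambda$ is the only constituent of $d^1(\chi_\lambda)$ that
occurs in no $d^1(\chi_\mu)$ with $\mu<\lambda$. As $Z_{\ell'}$ preserves
$\mf'$ and its order, Lemma \ref{lem:action} gives
\begin{equation}\label{eq:twist}
\hat z\varphi_\lambda=\varphi_{z\lambda}\qquad\text{for all }z\in Z_{\ell'}.
\end{equation}

\subsection{Induced Brauer characters and powers modulo
\texorpdfstring{$\ell$}{l}}

\begin{prop}\label{prop:key}
Let $\lambda\in\mf'$ and let $e$ be a power of $\ell$ dividing $q-\epsilon$.
If $\varphi_\lambda$ is induced from $G_e$, then $e$ divides every part of
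$\lambda$.
\end{prop}

\begin{proof}
We may assume $e>1$, so that $\epsilon q\equiv1\pmod\ell$.

We first show that $\pi(S_\mu)$ is an $e$-th power modulo $\ell$ whenever
$\mu\in\mf$ is fixed by $Z[e]$. Let $\xi\in K_{\ell'}$ and $\omega\in K_\ell$.
The integer $\deg\omega$ is the order of $\epsilon q$ modulo a power of
$\ell$, so it is a power of $\ell$. The same then holds for its divisor
$m=\deg(\xi\omega)/\deg\xi$. Hence, for any partition $\alpha$,
\[
\pi(S_\alpha(X_{\xi\omega}))=S_\alpha(x_{\xi,1}^m,\dots,x_{\xi,n}^m)
\equiv S_\alpha(X_\xi)^m\pmod\ell.
\]
Exactly $m$ elements of $[\xi\omega]$ have $\ell'$-part $\xi$. Taking the
product over all orbits therefore gives
\[
\pi(S_\mu)\equiv\prod_{[\xi]\subseteq K_{\ell'}}\ \prod_{\omega\in K_\ell}
S_{\mu(\xi\omega)}(X_\xi)\pmod\ell,
\]
where almost all factors are $1$. If $\mu$ is fixed by $Z[e]$, the factors of
the inner product are constant on the cosets of $Z[e]$ in $K_\ell$. So the
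right-hand side is an $e$-th power.

Now write $\varphi_\lambda=\Ind_{G_e}^{\tg}\eta$. By surjectivity of the
decomposition map, $\eta=d^1(\psi)$ for some $\psi\in\ZZ\Irr(G_e)$. Thus
$\varphi_\lambda$ is the image under $d^1$ of the virtual character
$\Ind_{G_e}^{\tg}\psi=\sum_{\mu\in\mf}c_\mu\chi_\mu$. Let $z\in Z[e]$. This
virtual character is fixed by $\hat z$, so $c_{z\mu}=c_\mu$ by Lemma
\ref{lem:action}. Also $d^1(\chi_{z\mu})=d^1(\chi_\mu)$, since $\hat z$ has
$\ell$-power order. We group the terms by $Z[e]$-orbits and use Equation
\ref{eq:red}. As $D$ is injective on $\Lambda'$, we obtain
\[
f_\lambda=\sum_{\mu}\pm\,c_\mu\,\bigl|Z[e]\mu\bigr|\;\pi(S_\mu),
\]
where $\mu$ runs over representatives of the orbits. Modulo $\ell$ only the
orbits of length one contribute. So the reduction of $f_\lambda$ modulo $\ell$
is a linear combination of $e$-th powers. Since $e$ is a power of $\ell$, all
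the exponents of its monomials are multiples of $e$. But $x^\lambda$ has
coefficient $\pm1$ in $f_\lambda$, by Equation \ref{eq:f} and (S1).
\end{proof}

\subsection{Modifying the basic set}

The following labels are those of the characters chosen in
\cite[\S 4.4]{Den}.

\begin{definition}\label{def:star}
For $\lambda\in\mf'$, let $e_\lambda$ be the largest power of $\ell$ dividing
$q-\epsilon$ and every part of $\lambda$. For $\xi\in K_{\ell'}$ and
$\omega\in K_\ell$ put
\[
\lambda^*(\xi\omega)=
\begin{cases}
\lambda(\xi)/e_\lambda&\text{if }\omega\in Z[e_\lambda],\\
\emptyset&\text{otherwise,}
\end{cases}
\]
where the division applies to each part.
\end{definition}

The group $Z[e_\lambda]$ has order $e_\lambda$, is fixed pointwise by $F$, and
is stable under $F_p$ and $\gamma$. So $\lambda^*$ belongs to $\mf$, it is
fixed by $Z[e_\lambda]$, and
\begin{equation}\label{eq:star}
(\tau\lambda)^*=\tau(\lambda^*)
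\qquad\text{for all }\tau\in Z_{\ell'}\cup\{F_p,\gamma\}.
\end{equation}

\begin{lem}\label{lem:star}
For $\lambda\in\mf'$ we have
$d^1(\chi_{\lambda^*})\in\varphi_\lambda+\sum_{\mu<\lambda}\NN\varphi_\mu$.
\end{lem}

\begin{proof}
For $\xi\in K_{\ell'}$, the $e_\lambda$ orbits $[\xi\omega]$ with
$\omega\in Z[e_\lambda]$ are distinct and have length $\deg\xi$. So by (S2),
\[
\pi(S_{\lambda^*})=\prod_{[\xi]\subseteq K_{\ell'}}
S_{\lambda(\xi)/e_\lambda}(X_\xi)^{e_\lambda}
\in S_\lambda+\sum_{\mu<\lambda}\ZZ S_\mu.
\]
Equation \ref{eq:red} and Theorem \ref{thm:DG} now give
$d^1(\chi_{\lambda^*})\in\pm\varphi_\lambda+\sum_{\mu<\lambda}\ZZ\varphi_\mu$.
The coefficients are decomposition numbers, so they are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\mb$ be the set of irreducible constituents of the characters
$\Res_G\chi_{\lambda^*}$ for $\lambda\in\mf'$. It is stable under $\tg$. It is
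stable under $F_p$ and $\gamma$ by Lemma \ref{lem:action} and Equation
\ref{eq:star}. Hence it is stable under $\Aut(G)$.

We apply Lemma \ref{lem:descent} with
\[
\tth(\varphi_\lambda)=\chi_{\lambda^*},
\qquad
a(\varphi_\lambda)=\sum_{\xi,i}\lambda(\xi)_i^2.
\]
Condition (i) follows from Lemma \ref{lem:action} and Equations
\ref{eq:twist} and \ref{eq:star}. Condition (ii) follows from Lemma
\ref{lem:star}, because the sum of the squares of the parts is strictly
increasing for dominance.

For (iii), write $\kappa(\varphi_\lambda)=ee'$, with $e$ a power of $\ell$ and
$e'$ prime to $\ell$. By (C1), $\varphi_\lambda$ is induced from $G_e$. So $e$
divides $e_\lambda$ by Proposition \ref{prop:key}, and $Z[e]$ fixes
$\lambda^*$. The character $\varphi_\lambda$ is also induced from $G_{e'}$,
and thus fixed by $A[e']$. So $Z[e']$ fixes $\lambda$ by Equation
\ref{eq:twist}, and it fixes $\lambda^*$ by Equation \ref{eq:star}. Therefore
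$A[ee']$ fixes $\chi_{\lambda^*}$, and (C3) gives
$\kappa(\chi_{\lambda^*})\geq ee'$. Lemma \ref{lem:descent} now shows that
$\mb$ is a unitriangular basic set.
\end{proof}

\subsection{Concluding remarks}

The branching rule of \cite[Theorem 1.1]{KT} and its unitary analogue in
\cite[\S 4]{Den} are steps in the earlier proofs. Here they come out at the
end. Lemma \ref{lem:descent} gives
$\kappa(\varphi_\lambda)=\kappa(\chi_{\lambda^*})$, which is the order of the
stabiliser of $\lambda^*$ in $Z$. The $\ell$-parts of the elements in the
support of $\lambda^*$ form the group $Z[e_\lambda]$, so this group is the
$\ell$-part of the stabiliser. Hence
\[
\kappa(\varphi_\lambda)=
e_\lambda\cdot\bigl|\{z\in Z_{\ell'}\mid z\lambda=\lambda\}\bigr|.
\]

The whole argument can be seen in $\tg=\GL_2(q)$ with $q$ odd and $\ell=2$.
Write $X_1=(x,y)$, so that the trivial character corresponds to $xy$ and the
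Steinberg character $\chi_\lambda$ to $x^2+xy+y^2$. Then
$\varphi_\lambda=d^1(\chi_\lambda)-1$ splits in two on $\SL_2(q)$, although
$\chi_\lambda$ does not. As Proposition \ref{prop:key} and its proof require,
$f_\lambda=x^2+y^2$ is a square modulo $2$ and the only part of $\lambda$ is
even. The character $\chi_{\lambda^*}$ has degree $q+1$, and
\[
\pi(S_{\lambda^*})=(x+y)^2=f_\lambda+2xy.
\]
Its two constituents on $\SL_2(q)$ have degree $(q+1)/2$. Each reduces to the
sum of the trivial character and one half of $\Res_G\varphi_\lambda$, and
together they take the place of the Steinberg character in $\mb$.

\end{document}
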